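\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Iso}{\mathcal{Z}}
\newcommand{\f}{\hat{f}}
\newcommand{\z}{\zeta}
\newcommand{\Cl}{\mathrm{Cl}}
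\newcommand{\MV}{\mathrm{MV}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Isolated Roots of Arbitrary Square Systems via Cox Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a toric eigenvalue, eigenvector theorem for every system of $n$ Laurent polynomials in $n$ variables. The theorems of Telen and of Bender and Telen require the solution set on a toric compactification to be finite. We remove this hypothesis without enlarging the matrices. The isolated solutions always form a square diagonal block of the multiplication maps. Common eigenvectors are given by a closed formula, a toric Bezoutian, and the toric Jacobian is the sum of these eigenvectors weighted by the multiplicities. As a result, linear algebra in a degree known in advance returns exactly the isolated solutions and their multiplicities, whatever other components are present.
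\end{abstract}

{\small\noindent\textbf{AMS subject classifications ---} 14M25, 13P15, 65H10, 65H17}

\section{Introduction}

Eigenvalue methods solve a system of polynomial equations by diagonalizing multiplication maps in a quotient ring. For Laurent polynomials $\f_1,\ldots,\f_n$ in $n$ variables, Telen \cite{Tel20} proposed to do this in the Cox ring $S$ of a toric compactification $X$ of $(\C^*)^n$. The equations homogenize to forms of degrees $\alpha_1,\ldots,\alpha_n$, which generate an ideal $I\subset S$. One then studies the maps
\[
M_g:(S/I)_\alpha\to(S/I)_{\alpha+\alpha_0},\qquad \alpha=\alpha_1+\cdots+\alpha_n,
\]
given by multiplication with forms $g$ of an auxiliary degree $\alpha_0$. If these degrees are regular for $I$, then $M_{h_0}$ is invertible for a suitable $h_0\in S_{\alpha_0}$, and the eigenvalues of $M_{h_0}^{-1}M_g$ are the values of $g/h_0$ at the solutions. This is proved in \cite{Tel20} under three assumptions: the solution scheme $V_X(I)$ is zero-dimensional, lies in the simplicial part of $X$, and is reduced. Bender and Telen \cite{BT22} removed the last two. We remove the first.

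\subsection*{Applications}
Finiteness of $V_X(I)$ can fail even if there are only finitely many affine solutions. For instance, any three spheres in $\C^3$ share a conic at infinity. Other systems have curves of degenerate affine solutions next to the isolated solutions of interest. In these cases the maps $M_g$ are in general rectangular, and they can have common eigenvectors that belong to no isolated solution (Example \ref{ex:run1}). So there are two problems: to show that the isolated solutions are visible in degree $\alpha$, and to separate them from the rest.

\subsection*{Related work}
The closest result is \cite{BT22}. It gives a toric eigenvalue theorem for zero-dimensional schemes with arbitrary multiplicities. For square zero-dimensional systems, it shows that the degrees $\alpha,\alpha+\alpha_0$ can be used whenever $\alpha_0$ is nef, $\Q$-Cartier and has no basepoint among the solutions. The algorithm in \cite{BT21} allows finitely many solutions at infinity. Positive-dimensional components have been treated with affine Bezoutian matrices \cite{Mou98}, with perturbed resultants, which give a finite superset of the isolated solutions \cite{Can90,Roj99}, and, when they lie at infinity, by deflating the null space of a Macaulay matrix of sufficiently high degree \cite{VD26}. For interpolation and Cayley--Bacharach theorems in the presence of such components, see \cite{CP99,EL19}.

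Our use of the Jacobian has local precursors. At an isolated zero in affine space, the Jacobian determinant represents the trace and generates the socle of the local ring. This and its relation to the Bezoutian go back to Scheja and Storch \cite{SS75}. At a non-isolated zero it lies in the local ideal, by Vasconcelos \cite{Vas92} and Hickel \cite{Hic08}. These statements give no control on degrees, which is what we need. Toric Jacobians and residues are studied in \cite{Cox96,DD26}, and toric Sylvester forms are constructed under a positivity hypothesis on $X$ in \cite{BC22}.

\subsection*{Contributions}
Let $\tau$ be a cone of the fan of $X$, let $X_\tau\subset X$ be its affine chart, and let $D_\tau$ be the sum of the invariant prime divisors meeting $X_\tau$. Put $\beta_\tau=\alpha-[D_\tau]$. For $\tau=\{0\}$, the chart is the torus and $\beta_\tau=\alpha$. For the other cones, $\dim S_{\beta_\tau}\le\dim S_\alpha$. The toric Jacobian $\Jac=\det(t_j\,\partial\f_i/\partial t_j)$ is an element of $S_{\beta_\tau}$. To each solution $\z\in X_\tau$ we attach a form $\Delta_\z\in S_{\beta_\tau}$, given explicitly as a signed sum over lattice points of parallelepipeds. The following statement summarizes Theorems \ref{thm:block} and \ref{thm:jac}.

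\begin{theorem}\label{thm:main}
Let $\f_1,\ldots,\f_n$ be arbitrary, and let $\z_1,\ldots,\z_\delta$ be the isolated points of $V_X(I)$ in $X_\tau$, with multiplicities $\mu_1,\ldots,\mu_\delta$. Let $\alpha_0$ be nef and $\Q$-Cartier, and let $h_0\in S_{\alpha_0}$ vanish at no $\z_j$.
\begin{enumerate}
\item The maps $M_g:(S/I)_{\beta_\tau}\to(S/I)_{\beta_\tau+\alpha_0}$, $g\in S_{\alpha_0}$, are simultaneously block diagonal, with a square block on which $M_{h_0}$ is invertible and $M_{h_0}^{-1}M_g$ has characteristic polynomial $\prod_{j}\bigl(\lambda-\frac{g}{h_0}(\z_j)\bigr)^{\mu_j}$.
\item The $\Delta_{\z_j}$ are linearly independent common eigenvectors of this block, with eigenvalues $\frac{g}{h_0}(\z_j)$. For every non-isolated solution $\z\in X_\tau$ we have $\Delta_\z\in I$.
\item $\Jac\equiv\mu_1\Delta_{\z_1}+\cdots+\mu_\delta\Delta_{\z_\delta}\pmod I$.
\end{enumerate}
\end{theorem}

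In degree $\alpha$, the first statement holds for all isolated points on $X$ at once. The congruence in the third statement is modulo $I$ itself, with no saturation. It says that a vector known in advance has no component outside the square block, and it lets us compress the $M_g$ to diagonalizable $\delta\times\delta$ matrices without spurious eigenvalues (Theorem \ref{thm:compress}). For equations of degrees $d_i$ on $\C^n\subset\PP^n$ we have $\beta_\tau=\sum_i(d_i-1)$, which cannot be lowered even for generic systems (Remark \ref{rem:sharp}).

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the toric background, and Section \ref{sec:setup} fixes the setting. In Section \ref{sec:reg} we decompose graded pieces of $S/I$ and construct the forms $\Delta_\z$. Section \ref{sec:main} proves the main theorem. Section \ref{sec:alg} derives an algorithm, and Section \ref{sec:ex} contains examples. The ground field is $\C$.

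\section{Preliminaries}\label{sec:prelim}

\subsection{Toric varieties and Cox rings}
We follow \cite{CLS11}. Let $X$ be a normal projective toric variety of dimension $n$, with torus $T$, character lattice $M=\Z^n$ and fan $\Sigma$. Let $u_1,\ldots,u_k$ be the primitive ray generators and $D_1,\ldots,D_k$ the corresponding divisors. The Cox ring $S=\C[x_1,\ldots,x_k]$ is graded by $\Cl(X)$, with $\deg x_j=[D_j]$. For $D=\sum a_jD_j$, homogenization $t^m\mapsto\prod_jx_j^{\langle u_j,m\rangle+a_j}$ identifies
\[
\Gamma(X,\OO(D))=\operatorname{span}\{t^m:\langle u_j,m\rangle+a_j\ge0\text{ for all }j\}
\]
with $S_{[D]}$. We write $\OO(\beta)$ for the sheaf associated with $S(\beta)$, so that $\OO([D])\simeq\OO(D)$. A form \emph{vanishes} at the points in the support of its divisor. If $h\in S_\gamma$ does not vanish at $\z$, then multiplication $h:\OO(\beta)\to\OO(\beta+\gamma)$ is an isomorphism near $\z$ for every $\beta$.

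If $\Sigma$ refines the normal fan of a lattice polytope $Q$, then $D_Q=-\sum_j\min_{m\in Q}\langle u_j,m\rangle D_j$ is a basepoint free Cartier divisor. Its sections are the Laurent polynomials with exponents in $Q$. For $\tau\in\Sigma$ we set
\[
X_\tau=\operatorname{Spec}\C[\tau^\vee\cap M],\qquad D_\tau=\sum_{u_j\in\tau}D_j,\qquad x^{\hat\tau}=\prod_{u_j\notin\tau}x_j.
\]
The monomial $x^{\hat\tau}$ vanishes exactly on $X\setminus X_\tau$.

\subsection{Vanishing and duality}
The variety $X$ is Cohen--Macaulay, with dualizing sheaf $\OO(K_X)$ for $K_X=-\sum_jD_j$ \cite[\S8.2, \S9.2]{CLS11}. Here the function $1$ corresponds to the form $\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}$. If $\OO(\gamma)$ is maximal Cohen--Macaulay (MCM), its higher local Ext sheaves into $\OO(K_X)$ vanish \cite[Theorem 3.3.10]{BH98}. Serre duality \cite[III.7.6]{Har77} then says that the pairings
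\begin{equation}\label{eq:serre}
H^p(X,\OO(\gamma))\times H^{n-p}(X,\OO([K_X]-\gamma))\to H^n(X,\OO(K_X))\simeq\C
\end{equation}
are perfect.

\begin{definition}
A class $\gamma\in\Cl(X)$ is \emph{rounded nef} if $\gamma=[\lfloor D\rfloor]$ for a torus invariant, nef, $\Q$-Cartier $\Q$-divisor $D$.
\end{definition}

The sum of a rounded nef class and a nef $\Q$-Cartier class in $\Cl(X)$ is again rounded nef. The next lemma is standard; compare \cite[\S9.3]{CLS11}.

\begin{lemma}\label{lem:round}
If $\gamma$ is rounded nef, then $\OO(\gamma)$ is MCM and $H^p(X,\OO(\gamma))=0$ for $p>0$. The class $-[D_\tau]$ is rounded nef for every $\tau\in\Sigma$.
\end{lemma}
\begin{proof}
Choose $\ell\ge1$ with $\ell D$ Cartier, and let $F:X\to X$ be the finite morphism extending $t\mapsto t^\ell$. The sheaf $F_*\OO(\ell D)$ is MCM, and it has no higher cohomology by Demazure vanishing \cite[Theorem 9.2.3]{CLS11}. It splits according to the classes of the exponents in $M/\ell M$, and the summand of the zero class is $\OO(\lfloor D\rfloor)$.

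For the last statement, take a lattice polytope $Q$ with normal fan $\Sigma$ and a rational point $q$ in the relative interior of the face corresponding to $\tau$. The coefficient of $D_j$ in the ample $\Q$-divisor $D'=D_Q+\sum_j\langle u_j,q\rangle D_j$ is zero for $u_j\in\tau$ and positive otherwise. Subtract from $q$ a small rational vector in the interior of $\tau^\vee$. The zero coefficients become negative, and the others stay positive. Now $\lfloor\varepsilon D'\rfloor=-D_\tau$ for small rational $\varepsilon>0$.
\end{proof}

\section{Problem setup}\label{sec:setup}

Let $P_1,\ldots,P_n\subset M_\R$ be lattice polytopes, and let $\f_i$ be any Laurent polynomial with exponents in $P_i$. Let $X$ be any projective toric variety whose fan refines the normal fans of the $P_i$. In \cite{Tel20}, the $P_i$ are the Newton polytopes and $\Sigma$ is the normal fan of $P=P_1+\cdots+P_n$. Put $\alpha_i=[D_{P_i}]$, let $f_i\in S_{\alpha_i}$ be the homogenization of $\f_i$, and write
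\[
I=\langle f_1,\ldots,f_n\rangle,\qquad Y=V_X(I),\qquad \alpha_\I=\sum_{i\in\I}\alpha_i,\qquad \alpha=\alpha_1+\cdots+\alpha_n.
\]
We make no assumption on the scheme $Y$. An \emph{isolated solution} is a point $\z$ that is a connected component of $Y$. Its \emph{multiplicity} is $\mu_\z=\dim_\C\OO_{Y,\z}$.

We fix a cone $\tau\in\Sigma$ and denote the set of isolated solutions in $X_\tau$ by $\Iso_\tau$. After multiplying each $\f_i$ by a monomial and translating $P_i$ accordingly, which does not change $f_i$, we may assume
\begin{equation}\label{eq:normal}
0\in P_i\subset\tau^\vee,\qquad i=1,\ldots,n.
\end{equation}
Then the $\f_i$ are regular functions on $X_\tau$ and define $Y\cap X_\tau$. Each exponent of
\[
\Jac=\det\bigl(t_j\,\partial\f_i/\partial t_j\bigr)
\]
is a sum of linearly independent vectors $m_i\in P_i$, so it lies in $P$ and pairs positively with all $u_j\in\tau$. Thus $\Jac$ is a section of $\OO(D_P-D_\tau)$, and we regard it as a form of degree $\beta_\tau=\alpha-[D_\tau]$.

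Let $\A=S_{\alpha_1}\times\cdots\times S_{\alpha_n}$ be the space of all systems, and let $\Y\subset X\times\A$ be the universal solution scheme. Since the $\alpha_i$ are basepoint free, $\Y$ is a vector bundle over $X$. It is therefore an integral variety, of dimension $\dim\A$. By generic smoothness and a dimension count, there is a dense open set $\A^\circ\subset\A$ over which $\Y$ is finite, \'etale and contained in $T\times\A$.

By Bernstein's theorem, $\Y\to\A$ is dominant if and only if the mixed volume $\MV(P_1,\ldots,P_n)$ is positive. If it is zero, then no fiber has an isolated point. Moreover, no choice of $m_i\in P_i$ is then linearly independent, so $\Jac$ and the forms $\Delta_\z$ defined below are zero. Our theorems are trivial in that case, so we assume that the mixed volume is positive.

\begin{example}\label{ex:run1}
Our running example is
\[
\f_1=t_1t_2,\qquad \f_2=t_2^2(t_2-1)^2,
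\]
viewed as a conic and a quartic on $X=\PP^2$, with $X_\tau=\C^2$. The scheme $Y$ consists of the line $t_2=0$, an embedded point at the origin, and the isolated solution $(0,1)$ of multiplicity $2$. We have $\beta_\tau=4$. For $\alpha_0=1$, the maps $M_g:(S/I)_4\to(S/I)_5$ have size $9\times8$. In affine notation, the nonzero class of $t_2(t_2-1)^2$ is killed by $M_{t_1}$ and $M_{t_2}$. It is a common eigenvector for the origin, which is not an isolated solution.
\end{example}

\section{Multigraded regularity and toric Bezoutians}\label{sec:reg}

When $Y$ is finite, the Koszul complex of $f_1,\ldots,f_n$ resolves $\OO_Y$, and in regular degrees $(S/I)_\beta$ is a space of sections on $Y$. For general $Y$ we compare $(S/I)_\beta$ with the hypercohomology of the Koszul complex itself.

Let $K=S\otimes\bigwedge(e_1,\ldots,e_n)$ with $de_i=f_i$, where $e_i$ has cohomological degree $-1$ and class $\alpha_i$. For $\beta\in\Cl(X)$, let $\KK(\beta)$ be the associated complex of sheaves. Its term in degree $-p$ is $\bigoplus_{|\I|=p}\OO(\beta-\alpha_\I)$. Let $C_\beta$ be the total \v{C}ech complex of $\KK(\beta)$ for the ordered cover by the maximal affine charts. The cup and wedge products make $C=\bigoplus_\beta C_\beta$ an associative differential graded $S$-algebra. We write
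\[
H^i_\beta=H^i(C_\beta)=\mathbb H^i(X,\KK(\beta)),\qquad H_\beta=H^0_\beta,\qquad H=\bigoplus_\beta H_\beta.
\]
There are natural maps $(S/I)_\beta\to H_\beta\to\Gamma(Y,\OO(\beta)|_Y)$, compatible with products. In particular, $a\in H_\beta$ has a \emph{value} $a(\z)$ in the fiber $\OO(\beta)\otimes\C(\z)$ at each point $\z\in Y$.

\begin{proposition}\label{prop:H}
The following hold.
\begin{enumerate}
\item If $\beta-\alpha$ is rounded nef, then $(S/I)_\beta\to H_\beta$ is an isomorphism.
\item There are orthogonal central idempotents $1_Z\in H_0$ with sum $1$, indexed by the connected components $Z$ of $Y$, such that $1_Z$ restricts to the indicator function of $Z$. For an isolated solution $\z$ we have $1_\z H_\beta=\OO(\beta)_\z\otimes\OO_{Y,\z}$, and $1_\z H^i_0=0$ for $i\ne0$.
\item An element of $H_0$ whose value is zero at every point of $Y$ is nilpotent.
\end{enumerate}
\end{proposition}
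\begin{proof}
(1) Each $\beta-\alpha_\I$ is rounded nef. By Lemma \ref{lem:round}, the hypercohomology of $\KK(\beta)$ is the cohomology of its complex of global sections, which is $K_\beta$.

(2) The open sets $U_Z=X\setminus(Y\setminus Z)$ cover $X$. Their pairwise intersections are disjoint from $Y$, so $\KK(\beta)$ is exact on them. By Mayer--Vietoris, restriction is an isomorphism
\[
\mathbb H^\bullet(X,\KK(\beta))\simeq\prod_Z\mathbb H^\bullet(U_Z,\KK(\beta)).
\]
It respects products, which gives the idempotents. On $U_\z$, the cohomology sheaves of $\KK(\beta)$ are supported at $\z$, so the hypercohomology is the cohomology of the stalk. This gives $1_\z H_\beta$. The local equations form a system of parameters of the Cohen--Macaulay ring $\OO_{X,\z}$, hence a regular sequence, which gives the last claim.

(3) The element restricts to a nilpotent section of $\OO_Y$. Replacing it by a power, we may assume that this section is zero. Represent the element by a cocycle $\sum_p a_p$, with $a_p$ in \v{C}ech degree $p$ and Koszul degree $-p$. On each affine chart $a_0$ is a Koszul boundary, so after subtracting a coboundary we have $a_0=0$. The $(n+1)$-th power of such a cocycle lies in Koszul degrees below $-n$, so it is zero.
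\end{proof}

For $h\in S_\alpha$, the classes $1_\z h\in H_\alpha=(S/I)_\alpha$ agree with $h$ at $\z$ and vanish on the rest of $Y$. So the homogeneous Lagrange polynomials of \cite{Tel20} exist for the isolated solutions of any system. We now construct an explicit substitute for them that also serves at multiple points.

Fix a vector $w$ in the interior of $\tau^\vee$ whose coordinates are linearly independent over $\Q$. Like the generic displacement in \cite{CE93}, it decides which boundary points are counted. For linearly independent $m_1,\ldots,m_n\in\tau^\vee\cap M$, put
\[
\Pi(m_1,\ldots,m_n)=\{a\in M: a-\varepsilon w\in[0,1]m_1+\cdots+[0,1]m_n\text{ for all small }\varepsilon>0\}.
\]
These are the lattice points of a half-open parallelepiped, so there are $|\det(m_1,\ldots,m_n)|$ of them.

\begin{definition}[Toric Bezoutian]
Let $B$ be the alternating $n$-linear map from $\C[\tau^\vee\cap M]$ to Laurent polynomials in two sets of variables $t,z$ given by
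\[
B(t^{m_1},\ldots,t^{m_n})=\sgn\det(m_1,\ldots,m_n)\sum_{a\in\Pi(m_1,\ldots,m_n)}t^a\,z^{m_1+\cdots+m_n-a},
\]
and by zero if the $m_i$ are linearly dependent.
\end{definition}

\begin{lemma}\label{lem:bez}
Let $p_0,\ldots,p_n\in\C[\tau^\vee\cap M]$.
\begin{enumerate}
\item Suppose that $p_i$ has exponents in a lattice polytope $Q_i$ with $0\in Q_i\subset\tau^\vee$, whose normal fan is refined by $\Sigma$. Then $B(p_1,\ldots,p_n)$ is a section of $\OO(D_{Q_1}+\cdots+D_{Q_n}-D_\tau)$ in $t$ and a regular function on $X_\tau$ in $z$.
\item $B(p_1,\ldots,p_n)|_{z=t}=\det(t_j\,\partial p_i/\partial t_j)$.
\item $\sum_{i=0}^n(-1)^i\,(p_i(t)-p_i(z))\,B(p_0,\ldots,p_{i-1},p_{i+1},\ldots,p_n)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By multilinearity we may take $p_i=t^{m_i}$.

(1) If $a\in\Pi(m_1,\ldots,m_n)$, then $a$ and $m_1+\cdots+m_n-a$ lie in the closed parallelepiped, which is contained in $Q_1+\cdots+Q_n\subset\tau^\vee$. For $u_j\in\tau$ we have $\langle u_j,a\rangle\ge\varepsilon\langle u_j,w\rangle>0$, and $D_j$ has coefficient zero in each $D_{Q_i}$.

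(2) Both sides equal $\det(m_1,\ldots,m_n)\,t^{m_1+\cdots+m_n}$.

(3) All terms vanish unless the $m_i$ span $M_\R$, so assume that they do. Let $d_i$ and $\Pi_i$ be the determinant and the set $\Pi$ obtained by omitting $m_i$, with $\Pi_i=\emptyset$ if $d_i=0$. The kernel of the map $\R^{n+1}\to M_\R$, $s\mapsto\sum s_im_i$, is spanned by $\nu=((-1)^id_i)_i$. For $a\in M$ and small $\varepsilon>0$, the preimage of $a-\varepsilon w$ is a line with direction $\nu$.

This line avoids the faces of the cube $[0,1]^{n+1}$ of codimension at least two, and the facets $s_i\in\{0,1\}$ with $d_i=0$, because their images lie in rational affine hyperplanes. So it either misses the cube, or enters through one facet and leaves through another. It meets the facet $s_i=0$ exactly when $a\in\Pi_i$, and the facet $s_i=1$ exactly when $a\in m_i+\Pi_i$. Counting exits minus entries gives
\[
\sum_{i=0}^n(-1)^i\sgn(d_i)\bigl(\mathbf 1_{m_i+\Pi_i}(a)-\mathbf 1_{\Pi_i}(a)\bigr)=0.
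\]
Multiply by $t^az^{m_0+\cdots+m_n-a}$ and sum over $a\in M$.
\end{proof}

By Lemma \ref{lem:bez}(1), for each $\z\in Y\cap X_\tau$ we can define
\[
\Delta_\z=B(\f_1,\ldots,\f_n)|_{z=\z}\in S_{\beta_\tau}.
\]

\begin{proposition}\label{prop:kill}
Let $\z\in Y\cap X_\tau$ and $\gamma\in\Cl(X)$. If $a\in H_\gamma$ satisfies $a(\z)=0$, then $\Delta_\z\,a=0$ in $H$.
\end{proposition}
\begin{proof}
Choose a lattice polytope $Q$ with $0\in Q\subset\tau^\vee$ and normal fan $\Sigma$, such that $D_Q$ is very ample. The sections $g_q=t^q-\z^q$ of $\OO(D_Q)$, for $0\ne q\in Q\cap M$, are the linear equations of $\z$ in the associated projective embedding. Hence they define $\z$ as a reduced subscheme of $X$. Let $G$ be their Koszul complex over $S$. Then $G\otimes_SK$ is the Koszul complex of the list of all $g_q$ and all $f_i$.

Define an $S$-linear map $b:(G\otimes K)^{-n}\to S$ by sending the basis element indexed by members $p_1,\ldots,p_n$ of this list to $B(p_1,\ldots,p_n)|_{z=\z}$. By Lemma \ref{lem:bez}(1), we can homogenize these values so that $b$ has degree $-[D_\tau]$. Every member of the list vanishes at $\z$, so Lemma \ref{lem:bez}(3) with $z=\z$ says that $b\circ d=0$. Thus $b$ is a chain map $G\otimes K\to S[n]$. By adjunction and the self-duality $\Hom_S(K,S)[n]\simeq K$, it gives a chain map $\varphi:G\to K$ of degree $\beta_\tau$ with $\varphi(1)=\pm\Delta_\z$. Multiplication by $\pm\Delta_\z$ therefore factors as
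\[
K\longrightarrow K\otimes G\longrightarrow K,\qquad c\mapsto c\otimes1,\qquad c\otimes c'\mapsto c\,\varphi(c').
\]
Pass to sheaves in degree $\gamma$ and take $\mathbb H^0$. The middle complex is exact outside $\z$. So its $\mathbb H^0$ is the stalk of its zeroth cohomology sheaf, namely $\OO(\gamma)\otimes\C(\z)$. The image of $a$ there is $a(\z)=0$.
\end{proof}

\begin{example}\label{ex:run2}
In Example \ref{ex:run1}, take $w=(1,\sqrt2)$. Then $\Pi((1,1),(0,r))=\{(1,1+l):1\le l\le r\}$, and
\[
B(\f_1,\f_2)=t_1t_2\cdot t_2\,\frac{\f_2(t_2)-\f_2(z_2)}{t_2-z_2}.
\]
Division by $t_1t_2$ identifies $S_{\beta_\tau}$ with the polynomials of degree at most $4$. We find $\Delta_{(0,1)}=t_2^3(t_2-1)$, while $\Delta_\z=\f_2$ for all $\z=(z_1,0)$, including the embedded point. Moreover,
\[
\Jac=2t_2^2(t_2-1)(2t_2-1)=2\Delta_{(0,1)}+2\f_2.
\]
\end{example}

\section{A toric eigenvalue, eigenvector theorem for isolated solutions}\label{sec:main}

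We first locate the isolated solutions inside the multiplication maps. The next theorem applies in particular to $\beta=\alpha$ and to $\beta=\beta_\tau$, by Lemma \ref{lem:round}.

\begin{theorem}[Eigenvalues]\label{thm:block}
Let $\beta-\alpha$ be rounded nef and let $\alpha_0\in\Cl(X)$ be nef and $\Q$-Cartier. Let $\Iso$ be any set of isolated solutions, and let $h_0\in S_{\alpha_0}$ vanish at no point of $\Iso$. There are decompositions
\[
(S/I)_\beta=\bigoplus_{\z\in\Iso}A_\z\oplus A_+,\qquad (S/I)_{\beta+\alpha_0}=\bigoplus_{\z\in\Iso}A'_\z\oplus A'_+
\]
such that $M_g(A_\z)\subset A'_\z$ and $M_g(A_+)\subset A'_+$ for all $g\in S_{\alpha_0}$. The space $A_\z=\OO(\beta)_\z\otimes\OO_{Y,\z}$ has dimension $\mu_\z$, and $M_{h_0}:A_\z\to A'_\z$ is invertible. On $A_\z$, the map $M_{g/h_0}=M_{h_0}^{-1}M_g$ is multiplication by the function $g/h_0$. Its only eigenvalue there is $\frac{g}{h_0}(\z)$.
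\end{theorem}
\begin{proof}
By Proposition \ref{prop:H}(1), the two graded pieces are $H_\beta$ and $H_{\beta+\alpha_0}$. Decompose them using the idempotents $1_\z$, $\z\in\Iso$, and $1-\sum_{\z\in\Iso}1_\z$. These commute with multiplication by $g$. Proposition \ref{prop:H}(2) identifies $A_\z$ and $A'_\z$. The module $\OO(\beta)_\z$ is MCM of rank one, so its quotient by a system of parameters has the same length as that of $\OO_{X,\z}$ \cite[\S4.7]{BH98}. This length is $\mu_\z$. Finally, $h_0:\OO(\beta)\to\OO(\beta+\alpha_0)$ is an isomorphism near $\z$, and $\frac g{h_0}-\frac g{h_0}(\z)$ is nilpotent in $\OO_{Y,\z}$.
\end{proof}

If $h\in S_\beta$ does not vanish at $\z$, then $q\mapsto(q/h)(\z)$ is a common left eigenvector. If $Y$ is finite, $\Iso=Y$ and $\beta=\alpha$, then $A_+=A'_+=0$ and we recover the result of \cite{BT22} for square systems.

In general the idempotents are not known in advance, so Theorem \ref{thm:block} does not yet tell us how to find the blocks $A_\z$. The following theorem does.

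\begin{theorem}[Eigenvectors and the Jacobian]\label{thm:jac}
Let $\beta=\beta_\tau$ and $\z\in Y\cap X_\tau$.
\begin{enumerate}
\item If $\z$ is isolated, then the class of $\Delta_\z$ is a nonzero element of $A_\z$. For $g,h_0$ as in Theorem \ref{thm:block}, it satisfies $M_g\Delta_\z=\frac g{h_0}(\z)\,M_{h_0}\Delta_\z$.
\item If $\z$ is not isolated, then $\Delta_\z\in I$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:jac}
\Jac\equiv\sum_{\z\in\Iso_\tau}\mu_\z\,\Delta_\z\pmod I.
\end{equation}
\end{theorem}

In the local theory, the Jacobian represents the trace, and nilpotent elements have trace zero \cite{SS75,Hic08}. We apply this idea to the hypercohomology of the Koszul complex, which is finite dimensional whatever the dimension of $Y$. Put $\kappa=\alpha+[K_X]$, and for $a\in H_0$ let
\[
\str(a)=\sum_i(-1)^i\Tr\bigl(a\cdot:H^i_0\to H^i_0\bigr).
\]

\begin{lemma}\label{lem:trace}
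There are a linear form $\int:H_\kappa\to\C$ and a class $\theta\in H_\kappa$ with the following properties.
\begin{enumerate}
\item If $\OO(\beta)$ is MCM, the pairings $H^i_\beta\times H^{-i}_{\kappa-\beta}\to\C$, $(b,a)\mapsto\int ba$, are perfect.
\item $\int\theta a=\str(a)$ for all $a\in H_0$.
\item $x^{\hat\tau}\theta=\Jac$ in $H_{\beta_\tau}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: duality.} Fix a linear form on the \v{C}ech $n$-cochains of $\OO(K_X)$ that vanishes on coboundaries and induces an isomorphism $H^n(X,\OO(K_X))\simeq\C$. For $b\in C_\kappa$, let $\int b$ be its value on the \v{C}ech degree $n$ part of the coefficient of $e_1\wedge\cdots\wedge e_n$. The Koszul differential produces no such coefficient, so $\int:C_\kappa\to\C$ is a chain map. It does not depend on the system $f$. The pairing in (1) matches the summand $\OO(\beta-\alpha_\I)$ of $\KK(\beta)$ with the summand $\OO([K_X]-\beta+\alpha_\I)$ of $\KK(\kappa-\beta)$ indexed by the complement of $\I$. Filtering by $|\I|$, we obtain (1) from \eqref{eq:serre} and the five lemma.

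Suppose for a moment that $f\in\A^\circ$. The sheaf $\OO(D_P+K_X)$ is trivial on $T$, so a class $b\in H_\kappa$ is a function on the finite set $Y\subset T$. The component $1_\z b$ is supported at $\z$. Its image in the local cohomology $H^n_\z(\OO(K_X))$ is the generalized fraction of $b\,\frac{dt}t$ by $\f_1,\ldots,\f_n$, up to a sign depending only on $n$. On this local cohomology, the trace map of Serre duality is the Grothendieck residue \cite{Lip84}, \cite[Chapter 5]{GH78}. After rescaling $\int$ by a constant independent of $f$, we therefore have
\begin{equation}\label{eq:res}
\int b=\sum_{\z\in Y}\frac{b(\z)}{\Jac(\z)}\qquad\text{for }f\in\A^\circ.
\end{equation}

\emph{Step 2: construction of $\theta$.} Let $\Lambda$ be the coordinate ring of $\A$. Let $\mathbf C_\beta$ be the complex defined like $C_\beta$ from the universal system over $\Lambda\otimes S$. It is a bounded complex of free $\Lambda$-modules whose specialization at any $f\in\A$ is the complex $C_\beta$ of $f$. Its cohomology is finitely generated, because $X$ is proper. As $\Lambda$ is a polynomial ring, $\mathbf C_\beta$ is homotopy equivalent to a bounded complex of finitely generated projective modules. For $\beta=0$, let $L$ be such a complex, with mutually inverse homotopy equivalences $\iota:L\to\mathbf C_0$ and $\pi:\mathbf C_0\to L$.

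For $a\in\mathbf C_0$ of cohomological degree $0$, let $\mathrm{tr}(a)\in\Lambda$ be the alternating sum of the traces of $l\mapsto\pi(a\,\iota(l))$ on the terms of $L$. If $a$ is a coboundary, this endomorphism is null-homotopic and $\mathrm{tr}(a)=0$. So $\mathrm{tr}:\mathbf C_0\to\Lambda$ is a chain map. By the Hopf trace formula, its specialization at any $f$ induces $\str$ on $H_0$.

Extend $\int$ linearly over $\Lambda$ and consider the chain map
\[
\Phi:\mathbf C_\kappa\to\Hom_\Lambda(L,\Lambda),\qquad \Phi(b)(l)=\int b\,\iota(l).
\]
By (1), it is a quasi-isomorphism after specialization at every $f\in\A$. Its cone is homotopy equivalent to a bounded complex of finitely generated projective modules, so it is exact by Nakayama's lemma. Hence there is a degree $0$ cocycle $\boldsymbol\theta\in\mathbf C_\kappa$ such that $\Phi(\boldsymbol\theta)$ is homotopic to $\mathrm{tr}\circ\iota$. For every $f\in\A$, the class $\theta$ of its specialization satisfies (2).

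\emph{Step 3: comparison with the Jacobian.} On a maximal chart $X_\sigma$, the $i$-th universal equation has a variable of $\Lambda$ as its constant term. So the $n$ equations are part of a system of variables for the polynomial ring $\Lambda\otimes\C[X_\sigma]$ over $\C[X_\sigma]$. The universal Koszul complex in degree $\beta_\tau$ therefore resolves the pullback of $\OO(\beta_\tau)$ to $\Y$. Hence $H^0(\mathbf C_{\beta_\tau})$ is the space of global sections of this pullback. The pullback is torsion free, since $\Y$ is a vector bundle over $X$.

Both $x^{\hat\tau}\boldsymbol\theta$ and the universal Jacobian define such sections. Multiplication by $x^{\hat\tau}$ is the inclusion $\OO(D_P+K_X)\subset\OO(D_P-D_\tau)$, which is the identity on $T$. For $f\in\A^\circ$ and a solution $\z$ of $f$, statement (2) and \eqref{eq:res} give
\[
\frac{\theta(\z)}{\Jac(\z)}=\int\theta\,1_\z=\str(1_\z)=1.
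\]
So the two sections agree on a dense open subset of $\Y$, and hence everywhere. Their difference is thus a coboundary in $\mathbf C_{\beta_\tau}$. It remains a coboundary after specialization at any $f\in\A$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
We work in $(S/I)_{\beta_\tau}=H_{\beta_\tau}$. By Lemmas \ref{lem:round} and \ref{lem:trace}(1), its dual is $H_{\kappa-\beta_\tau}$, and $\kappa-\beta_\tau=-\deg x^{\hat\tau}$. A connected component of $Y$ that is contained in $X_\tau$ is complete and affine, so it is a point of $\Iso_\tau$.

\emph{Step 1: components not contained in $X_\tau$.} Let $Z$ be such a component and let $a\in H_{\kappa-\beta_\tau}$. The class $x^{\hat\tau}a\in H_0$ defines a regular function on $Y$. Its value is constant on $Z$, because $Z$ is connected and complete. The value is zero on $Z\setminus X_\tau\ne\emptyset$. Hence
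\begin{equation}\label{eq:zero}
(x^{\hat\tau}a)(\z)=0\qquad\text{for all }\z\in Z.
\end{equation}
By Proposition \ref{prop:H}(3), the class $1_Z\,x^{\hat\tau}a$ is nilpotent. Lemma \ref{lem:trace} gives
\[
\int(1_Z\,\Jac)\,a=\int\theta\,(1_Z\,x^{\hat\tau}a)=\str(1_Z\,x^{\hat\tau}a)=0.
\]
Since $a$ is arbitrary, $1_Z\,\Jac=0$. If $\z\in Z\cap X_\tau$, then \eqref{eq:zero} also shows that $a(\z)=0$. By Proposition \ref{prop:kill}, we get $\Delta_\z a=0$ for all $a$, and so $\Delta_\z=0$ in $H_{\beta_\tau}$. This proves (2).

\emph{Step 2: isolated solutions.} Let $\z\in\Iso_\tau$. Proposition \ref{prop:kill} with $a=1-1_\z$ shows that $\Delta_\z\in A_\z$. With $a=g-\frac g{h_0}(\z)h_0$, it gives the eigenvector relation. Furthermore, $\int\theta\,1_\z=\str(1_\z)=\mu_\z\ne0$ by Proposition \ref{prop:H}(2), so $1_\z\theta\ne0$. As $x^{\hat\tau}$ does not vanish at $\z$, we conclude that $1_\z\,\Jac\ne0$. Both \eqref{eq:jac} and the nonvanishing of $\Delta_\z$ now follow from the local identity
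\begin{equation}\label{eq:local}
\Jac=\mu_\z\Delta_\z\qquad\text{in }\OO(\beta_\tau)_\z\otimes\OO_{Y,\z}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:local}.} Choose $f'\in\A^\circ$ and put $f^s=f+s(f'-f)$. Let $R$ be the localization of $(\C[[s]]\otimes\C[X_\tau])/\langle\f^s_1,\ldots,\f^s_n\rangle$ at the point $\z$ of the fiber $s=0$. Since $\z$ is isolated in this fiber and $\C[[s]]$ is henselian, $R$ is finite over $\C[[s]]$ \cite[Tag 04GG]{Stacks}. Put $\Omega=\Gamma(X_\tau,\OO(\beta_\tau))\otimes_{\C[X_\tau]}R$. The elements $\f^s_1,\ldots,\f^s_n,s$ form a system of parameters at this point, and $\OO_X$ and $\OO(\beta_\tau)$ are MCM. So $s$ is a nonzerodivisor on $R$ and on $\Omega$. Both are therefore free over $\C[[s]]$, and $R$ has rank $\mu_\z$.

Let $\Jac^s\in\Omega$ and $B^s\in\Omega\otimes_{\C[[s]]}R$ be the classes of the Jacobian and the Bezoutian of $f^s$. We claim that
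\begin{equation}\label{eq:def}
\Jac^s=(\mathrm{id}\otimes\Tr_{R/\C[[s]]})(B^s).
\end{equation}
By freeness, this can be checked over an algebraic closure of $\C((s))$. There $f^s$ is a point of $\A^\circ$, so $R$ and $\Omega$ become the space of functions on $\mu_\z$ distinct solutions $z^{(l)}$ in the torus. The right hand side of \eqref{eq:def} takes the value $\sum_lB^s(z^{(i)},z^{(l)})$ at $z^{(i)}$. The terms with $l\ne i$ vanish by Lemma \ref{lem:bez}(3), applied to $\f^s_1,\ldots,\f^s_n$ and a function $p_0$ separating the two points. The term with $l=i$ is $\Jac^s(z^{(i)})$ by Lemma \ref{lem:bez}(2). This proves \eqref{eq:def}.

Now set $s=0$. The trace of an element of the local algebra $\OO_{Y,\z}$ is $\mu_\z$ times its value at $\z$, so \eqref{eq:def} becomes \eqref{eq:local}.
\end{proof}

Theorem \ref{thm:main} follows by taking $\beta=\beta_\tau$ and $\Iso=\Iso_\tau$. Another consequence is a linear criterion for vanishing on the isolated solutions.

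\begin{corollary}\label{cor:nss}
Let $0\in P_i$ for all $i$, and let $q$ be a Laurent polynomial with exponents in a lattice polytope $Q$. Then $q$ vanishes at all isolated solutions in $(\C^*)^n$ if and only if
\[
q\cdot\Jac=q_1\f_1+\cdots+q_n\f_n
\]
for some $q_i$ with exponents in $Q+\sum_{l\ne i}P_l$. If the $\f_i$ are polynomials of degrees $d_i\ge1$, then a polynomial $q$ vanishes at all isolated solutions in $\C^n$ if and only if
\[
q\cdot\det(\partial\f_i/\partial t_j)=q_1\f_1+\cdots+q_n\f_n\qquad\text{with}\qquad\deg(q_i\f_i)\le\deg q+\sum_l(d_l-1).
\]
\end{corollary}
\begin{proof}
For the first statement, let $\Sigma$ also refine the normal fan of $Q$. Take $\tau=\{0\}$, $\alpha_0=[D_Q]$ and a monomial $h_0$. For the second, take $X_\tau=\C^n\subset\PP^n$, $\alpha_0=\deg q$, and let $h_0$ be the homogenization of $1$. In both cases, Theorem \ref{thm:jac} gives
\[
q\cdot\Jac\equiv\sum_{\z\in\Iso_\tau}\mu_\z\,\frac q{h_0}(\z)\,h_0\Delta_\z\pmod I,
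\]
and the $h_0\Delta_\z$ are linearly independent modulo $I$.
\end{proof}

\begin{remark}\label{rem:sharp}
For a generic system of degrees $d_i$ on $\PP^n$, the Hilbert series of $S/I$ is $\prod_i(1-y^{d_i})/(1-y)^{n+1}$. Hence $\dim(S/I)_\beta<d_1\cdots d_n$ for $\beta<\sum_i(d_i-1)$. Theorem \ref{thm:block} therefore fails in every degree below $\sum_i(d_i-1)$, which is $\beta_\tau$ for a maximal cone $\tau$. On $\PP^n$, the smallest degree that works for generic systems works for all systems.
\end{remark}

\section{Algorithm}\label{sec:alg}

Let $\alpha_0,h_0$ be as in Theorem \ref{thm:main}, and write $W=S_{\alpha_0}$ and $A=(S/I)_{\beta_\tau}$. For a subspace $V\subset A$, put
\[
WV=\sum_{g\in W}M_g(V),\qquad V^\sharp=\{v\in A:M_{h_0}v\in WV\}.
\]
Then $V\subset V^\sharp$, so iterating $\sharp$ reaches a stable subspace $V^\infty$ after at most $\dim A$ steps. For two matrices, this is one of the sequences of Wong \cite{Won74}. We apply it to two starting spaces:
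\[
N=\{0\}^\infty,\qquad E=(\C\cdot\Jac)^\infty.
\]

\begin{theorem}\label{thm:compress}
Suppose that the functions $g/h_0$, $g\in W$, separate the points of $\Iso_\tau$. The maps $M_g$ induce maps $\overline M_g:E/N\to WE/WN$, and $\overline M_{h_0}$ is invertible. The $\Delta_\z$, $\z\in\Iso_\tau$, form a basis of $E/N$. In this basis,
\[
\overline M_{h_0}^{\,-1}\overline M_g=\operatorname{diag}\Bigl(\frac g{h_0}(\z)\Bigr)_{\z\in\Iso_\tau},
\]
and the coordinate vector of $\Jac$ is $(\mu_\z)_{\z\in\Iso_\tau}$.
\end{theorem}
\begin{proof}
Write $A=A_0\oplus A_+$ with $A_0=\bigoplus_{\z\in\Iso_\tau}A_\z$, as in Theorem \ref{thm:block}. The $M_g$ are block diagonal and $M_{h_0}$ is invertible on the first block. So for subspaces $V_0\subset A_0$ and $V_+\subset A_+$ we have
\[
V_+^\sharp\subset A_+,\qquad (V_0\oplus V_+)^\sharp=\Bigl(\sum_{g\in W}M_{g/h_0}V_0\Bigr)\oplus V_+^\sharp.
\]
By \eqref{eq:jac}, $\Jac\in A_0$. Induction gives $N\subset A_+$ and $E=E_0\oplus N$, where $E_0$ is the smallest subspace of $A_0$ that contains $\Jac$ and is stable under all $M_{g/h_0}$. Again by \eqref{eq:jac}, $\Jac$ is a combination with nonzero coefficients of the common eigenvectors $\Delta_\z$. Their systems of eigenvalues are distinct, so they span $E_0$. Finally, $WE=M_{h_0}(E_0)\oplus WN$, and all statements follow.
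\end{proof}

If $\alpha_0$ is very ample and $h_0$ is generic, the hypotheses hold for every system. The eigenvalues for the monomials of $W$ are then the projective coordinates of the solutions. For $\tau=\{0\}$ there is a smaller choice: refine $\Sigma$ so that the standard simplex defines a basepoint free class $\alpha_0$, and take $h_0=1$. The eigenvalues for $t_1,\ldots,t_n$ are then the coordinates in the torus. With either choice we obtain the following procedure.

\begin{algo}
Computes the isolated solutions in $X_\tau$ and their multiplicities.
\begin{enumerate}
\item Compute $(S/I)_{\beta_\tau}$ and $(S/I)_{\beta_\tau+\alpha_0}$ as cokernels of the map $(q_i)\mapsto\sum_iq_if_i$. Form $M_g$ for the monomials $g\in W$.
\item Compute $N$ and $E$ by iterating $V\mapsto V^\sharp$.
\item Diagonalize the matrices $\overline M_{h_0}^{\,-1}\overline M_g$ simultaneously, and read off the points $\z$.
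\item Solve the linear system $\Jac=\sum_\z\mu_\z\Delta_\z$ in $E/N$ for the multiplicities.
\end{enumerate}
\end{algo}

Cox coordinates can be recovered from the eigenvalues as in \cite[\S\S5--6]{Tel20}. For a given $\alpha_0$, the matrices whose cokernels are taken in step 1 are submatrices of those in degrees $\alpha$ and $\alpha+\alpha_0$. Step 2 takes a number of arithmetic operations polynomial in $\dim S_{\alpha+\alpha_0}$.

\begin{remark}
All isolated solutions on $X$ can be obtained from a single diagonalization. Take the direct sum of the spaces $(S/I)_{\beta_\sigma}$ over the maximal cones $\sigma$, each with its own normalization \eqref{eq:normal}. Let $\Jac$ be the tuple of the Jacobians. Let $\Delta_\z$ be the tuple of the Bezoutians at $\z$, with entry zero when $\z\notin X_\sigma$. Then \eqref{eq:jac} holds with the sum taken over all isolated solutions. For very ample $\alpha_0$ and generic $h_0$, the proof of Theorem \ref{thm:compress} applies unchanged.
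\end{remark}

\section{Examples}\label{sec:ex}

In all examples $X_\tau=\C^n$, and we divide elements of $S_{\beta_\tau}$ by $t_1\cdots t_n$.

\subsection{A line with an embedded point}
In Examples \ref{ex:run1} and \ref{ex:run2}, the space $A$ has basis $1,t_1,\ldots,t_1^4,t_2,t_2^2,t_2^3$. For $h_0=1$, the map $M_{h_0}$ is injective, so $N=0$. The class of $\Jac$ is $2t_2^2(t_2-1)$. It is killed by $t_1$ and by $t_2-1$, so $E$ is a line. The $9\times8$ matrices $M_{t_1}$ and $M_{t_2}$ compress to the numbers $0$ and $1$, and $\Jac\equiv2\Delta_{(0,1)}$ gives the multiplicity. The eigenvector of the embedded point has been discarded.

\subsection{Three spheres}
Let $\f_1=t_1^2+t_2^2+t_3^2-1$, $\f_2=\f_1+t_1$ and $\f_3=\f_1+t_2$. The Newton polytopes give $X=\PP^3$. The scheme $Y$ consists of the points $(0,0,\pm1)$ and a conic at infinity, so the theorems of \cite{Tel20,BT22} do not apply. Here $\beta_\tau=3$, and for $\alpha_0=1$ the maps $M_g$ have size $11\times9$. Since $B$ is alternating, $B(\f_1,\f_2,\f_3)=B(t_3^2,t_1,t_2)=t_1t_2t_3(t_3+z_3)$. The two eigenvectors are $t_3+1$ and $t_3-1$, and their sum is $\Jac=2t_3$.

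\subsection{A mixed system on a Hirzebruch surface}
The running example of \cite{Tel20} is
\[
\f_1=1+t_1+t_2+t_1t_2+t_1^2t_2+t_1^3t_2,\qquad \f_2=1+t_2+t_1t_2+t_1^2t_2.
\]
It has three simple solutions on a Hirzebruch surface, of which $(-1,-1)$ and $(0,-1)$ lie in the chart $\C^2$. For $w=(1,\sqrt2)$ we find
\[
\frac{B(\f_1,\f_2)}{t_1t_2}=(1+z_1)(1+z_1^2z_2)+t_1z_1\f_2(z)+t_1^2t_2.
\]
Thus $\Delta_{(-1,-1)}=t_1^2t_2$ and $\Delta_{(0,-1)}=1+t_1^2t_2$. Identity \eqref{eq:jac} reads
\begin{align*}
\Jac&=1+t_1+t_1^2+3t_1^2t_2+2t_1^3t_2+t_1^4t_2\\
&=\Delta_{(-1,-1)}+\Delta_{(0,-1)}+\f_1+(t_1^2-1)\f_2.
\end{align*}

\section{Conclusion}
For square systems, the toric eigenvalue, eigenvector theorem holds without any of the three assumptions of \cite{Tel20}, in degrees no larger than those used there. The Jacobian singles out the isolated solutions, and its coordinates in the basis of Bezoutians are their multiplicities. We have shown that the degree is optimal on $\PP^n$; on other toric varieties smaller degrees may also work. All results concern exact arithmetic. Step 2 of the algorithm involves rank decisions, whose behavior in floating point arithmetic we have not analyzed.

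\end{document}
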